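\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[authoryear]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{obs}{Observation}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{{\bf Finite von Neumann-Morgenstern stable sets \\ of unbounded size}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the number of players does not bound the size of a finite von Neumann-Morgenstern (vNM) stable set. A single seven-person constant-sum game, whose coalitions have only three different worths, has a vNM stable set with exactly $10m+1$ imputations for every $m \ge 20$. The same holds on an open set of $n$-person games for every $n \ge 7$. More generally, any closed subset of an interval that has short gaps yields a vNM stable set, consisting of a copy of that subset and nine imputations for each gap.
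\end{abstract}

\section{Introduction}

When no division of the surplus in a cooperative game is safe from objection, \citet{vnm} propose to look for a set of divisions that is stable as a whole. Their leading example is finite: in the three-person majority game, some two players share the surplus equally. Finite stable sets are the easiest ones to interpret, since they offer the players a short list of possible settlements, and they have a literature of their own -- see \citet{lucasmichaelis} for a survey.

In this paper, we ask how long such a list can be. Is there a number $f(n)$ such that every {\sl finite} vNM stable set of an $n$-person game has at most $f(n)$ imputations? Such a bound would reduce the search for all finite stable sets of a game to finitely many systems of linear inequalities.

There are reasons to expect a bound. In the main simple solutions of \citet{vnm}, and in the related solutions of \citet{richardson} and \citet{gurkisbell}, each player receives one of two amounts. Hence, these have at most $2^n$ imputations. Finiteness is also demanding. Each payoff above a player's minimum has to be defended by an exact tie with another imputation in the set, and when a compromise between two groups can be shifted by a small amount, the familiar stable sets contain the whole range of compromises.

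Our main result shows that there is no bound, even for one fixed game. We exhibit a seven-person constant-sum game with finite stable sets of arbitrarily large size. Six of the players form two sides of three, and the seventh receives a fixed amount. The game has a stable set that is a line segment, along which one side gains what the other loses. We show that any short open piece of the segment can be deleted and replaced by nine imputations, and that this can be done in any number of places at once. Deleting all but finitely many points gives the result.

The construction does not depend on any coincidence among the worths of coalitions. It works on an open set of games for every $n \ge 7$. It also allows an arbitrary closed set of points to be retained. Thus, the same games have stable sets that are countably infinite, and others that are Cantor sets up to countably many points.

The closest earlier work that we know is \citet{shapley}, who shows that an arbitrary closed set can occur as a separated part of a stable set. The remainder of his stable set is not discrete, so his construction does not produce finite stable sets. In ours, the remainder is finite whenever the prescribed set is. Other finite stable sets are constructed by \citet{lmmr}. We know of no earlier game with finite stable sets of unbounded size.\footnote{Some early work on unusual stable sets appeared in reports that we have not been able to consult. We make no claim of priority for the existence of a countably infinite stable set as such.}

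Our result contrasts with the theory of pillage games \citep{jordan}. Stable sets are always finite there, and \citet{kerberrowat} and \citet{saxton} bound their size by a function of the number of players. Those bounds use internal stability alone. With transferable utility, internal stability clearly gives no bound, and we show that external stability and finiteness do not restore one.

Three of our ingredients are classical. Equal payoffs within blocks of players come from the symmetric solutions of \citet{bott}. Paying the members of a coalition drawn from an intersecting family is the idea behind main simple solutions. Completing a game to a constant-sum game with one extra player is the device of \citet{vnm}. What is new is that a copy of a simple solution can be placed inside each gap of a continuous solution, without the copies interfering with one another.

Section \ref{sec:model} sets up the model, and Section \ref{sec:vnm} recalls domination and vNM stable sets. Section \ref{sec:finite} describes the seven-person game and its finite stable sets. Section \ref{sec:general} states the general theorem and its consequences. Section \ref{sec:conc} concludes. The general theorem is proved in Appendix \ref{app:thm}, and two lemmas are proved in Appendix \ref{app:lem}.

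\section{Model}
\label{sec:model}

A {\bf game} consists of a finite set of players $N$ and a function $v:2^N \rightarrow \mathbb{R}$ with $v(\emptyset)=0$. It is {\bf superadditive} if $v(S \cup T) \ge v(S)+v(T)$ for all disjoint $S,T \subseteq N$. It is {\bf constant-sum} if it is superadditive and
\begin{align*}
v(S)+v(N \setminus S)=v(N) \qquad \forall~S \subseteq N.
\end{align*}
For $x \in \mathbb{R}^N$, we write $x(S):=\sum_{i \in S}x_i$. An {\bf imputation} is a vector $x$ with $x(N)=v(N)$ and $x_i \ge v(\{i\})$ for all $i$. Let $\mathcal{I}$ be the set of imputations.

A game is {\bf normalized} if $v(\{i\})=0$ for all $i$. The normalization of $v$ is the game $S \mapsto v(S)-\sum_{i \in S}v(\{i\})$. Passing to it translates the imputations and preserves the domination relation defined below. Hence, we work with normalized games, in which all imputations are non-negative.

\section{Domination and vNM stable sets}
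\label{sec:vnm}

\subsection{Domination}

\begin{defn}
An imputation $z$ {\bf dominates} an imputation $x$ through a non-empty coalition $S$, written $z \xrightarrow{~S~} x$, if
\begin{align*}
z_i > x_i \quad \forall~i \in S \qquad \textrm{and} \qquad z(S) \le v(S).
\end{align*}
We write $z \rightarrow x$ if this holds for some $S$.
\end{defn}

In a normalized game, a player who strictly gains receives a positive amount, which he cannot obtain alone. This gives our first observation.

\begin{obs}
\label{obs:dom}
If $z \xrightarrow{~S~} x$ in a normalized game, then $|S| \ge 2$ and $z_i>0$ for all $i \in S$.
\end{obs}

\subsection{vNM stable sets}

\begin{defn}
A set $\mathcal{V} \subseteq \mathcal{I}$ is a {\bf vNM stable set} if it satisfies
\begin{itemize}
\item {\bf internal stability:} there are no $x,z \in \mathcal{V}$ with $z \rightarrow x$;
\item {\bf external stability:} for each $y \in \mathcal{I} \setminus \mathcal{V}$, there is $z \in \mathcal{V}$ with $z \rightarrow y$.
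\end{itemize}
\end{defn}

\section{Large finite vNM stable sets}
\label{sec:finite}

Let $A=\{a_1,a_2,a_3\}$, $B=\{b_1,b_2,b_3\}$, and $M=A \cup B$. A {\bf team} is a three-player subset of $M$ other than $A$ and $B$. So, every team has a member on each side. A subset of $M$ is {\bf weak} if it contains no team. The weak coalitions are $A$, $B$, and those with at most two players.

\begin{example}[The seven-person game]
\label{ex:game}
{\rm Let $N=M \cup \{0\}$. For every $S \subseteq M$, define
\begin{align*}
v^\star(S):=
\begin{cases}
0 & \textrm{if $S$ is weak,} \\
42 & \textrm{if $S$ contains a team and $S \ne M$,} \\
84 & \textrm{if $S=M$,}
\end{cases}
\qquad\quad
v^\star(S \cup \{0\}):=84-v^\star(M \setminus S).
\end{align*}
In particular, $v^\star(N)=84$, $v^\star(\{0\})=0$, and $v^\star(\{0,i\})=42$ for every $i \in M$. The unit $42$ is chosen only to keep later numbers integral. \hfill $\blacksquare$}
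\end{example}

\begin{lemma}
\label{lem:cs}
The game $v^\star$ is constant-sum.
\end{lemma}

Our stable sets divide $60$ among the players in $M$. It helps to record their payoffs on a common axis. The {\bf position} of $i \in M$ at an imputation $x$ is
\begin{align*}
\pi_i(x):=
\begin{cases}
x_i & \textrm{if}~i \in A, \\
20-x_i & \textrm{if}~i \in B.
\end{cases}
\end{align*}
Players in $A$ prefer higher positions, and players in $B$ prefer lower positions.

Of the eighteen teams, we single out nine:
\begin{align*}
\mathcal{H}:=\Big\{\{a_j,a_k,b_i\}: \{i,j,k\}=\{1,2,3\}\Big\} \cup \Big\{\{a_i,b_i,b_j\}: i \ne j\Big\}.
\end{align*}
We use only the following properties of this family.

\begin{lemma}
\label{lem:family}
The family $\mathcal{H}$ satisfies the following.
\begin{itemize}
\item[(a)] Any two members of $\mathcal{H}$ intersect.
\item[(b)] If $T \subseteq M$ meets every member of $\mathcal{H}$, then $|T| \ge 3$. If also $|T|=3$, then $T \in \mathcal{H} \cup \{A,B\}$.
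\item[(c)] For every $a \in A$ and $b \in B$, some member of $\mathcal{H}$ contains both $a$ and $b$.
\end{itemize}
\end{lemma}

\begin{defn}
A {\bf scale} is a closed set $K \subseteq [0,20]$ containing $0$ and $20$, all of whose gaps have length at most $1$. Here, a {\bf gap} is a maximal open interval in $[0,20] \setminus K$.
\end{defn}

To each scale $K$, we attach a set of imputations $\mathcal{V}(K)$. All of them give $v(N)-60$ to player $0$. They are of two kinds.
\begin{itemize}
\item For each $t \in K$, the imputation $e^t$ puts all six players of $M$ at position $t$.
\item For each gap $G=(\alpha,\beta)$ and each $H \in \mathcal{H}$, the imputation $e^{G,H}$ puts every member of $H$ at the endpoint of $G$ that he prefers, and every member of $M \setminus H$ at the other endpoint.
\end{itemize}
Clearly, $e^t(M)=60$. If all six players were at the endpoint of $G$ that they like less, they would receive $60-3(\beta-\alpha)$ in total. Each of the three members of $H$ receives $\beta-\alpha$ more than this, and so $e^{G,H}(M)=60$ as well.

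These imputations are all distinct. At $e^{G,H}$, both endpoints of $G$ are occupied by players of $A$. This distinguishes it from every $e^t$ and identifies $G$, and then $H$.

\begin{example}[Filling a gap]
\label{ex:gap}
{\rm Suppose $G=(10,11)$ is a gap. The payoffs at the nine imputations $e^{G,H}$ are in Table \ref{tab:gap}.
\begin{table}[!hbt]
\centering
\begin{tabular}{|c||c|c|c||c|c|c|}
\hline
$H$ & $a_1$ & $a_2$ & $a_3$ & $b_1$ & $b_2$ & $b_3$ \\
\hline
$\{a_2,a_3,b_1\}$ & 10 & 11 & 11 & 10 & 9 & 9 \\
$\{a_1,a_3,b_2\}$ & 11 & 10 & 11 & 9 & 10 & 9 \\
$\{a_1,a_2,b_3\}$ & 11 & 11 & 10 & 9 & 9 & 10 \\
$\{a_1,b_1,b_2\}$ & 11 & 10 & 10 & 10 & 10 & 9 \\
$\{a_1,b_1,b_3\}$ & 11 & 10 & 10 & 10 & 9 & 10 \\
$\{a_2,b_1,b_2\}$ & 10 & 11 & 10 & 10 & 10 & 9 \\
$\{a_2,b_2,b_3\}$ & 10 & 11 & 10 & 9 & 10 & 10 \\
$\{a_3,b_1,b_3\}$ & 10 & 10 & 11 & 10 & 9 & 10 \\
$\{a_3,b_2,b_3\}$ & 10 & 10 & 11 & 9 & 10 & 10 \\
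\hline
\end{tabular}
\caption{The imputations attached to the gap $(10,11)$}
\label{tab:gap}
\end{table}

Consider the compromise that gives $10.5$ to each player in $A$ and $9.5$ to each player in $B$. No $e^t$ dominates it in $v^\star$, because only one side gains and a side has no worth. But every row of the table dominates it through the team $H$. The rows do not dominate each other: any two of these teams overlap, and so at most two players gain in moving from one row to another. \hfill $\blacksquare$}
\end{example}

\begin{theorem}
\label{theo:finite}
For every integer $m \ge 20$, the seven-person constant-sum game $v^\star$ has a vNM stable set with exactly $10m+1$ imputations.
\end{theorem}
\begin{proof}
The set $K=\{20j/m: j=0,1,\ldots,m\}$ is a scale with $m+1$ points and $m$ gaps. Hence, $|\mathcal{V}(K)|=(m+1)+9m$. By Theorem \ref{theo:general} below, applied with $\eta=0$, the set $\mathcal{V}(K)$ is a vNM stable set of $v^\star$.
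\end{proof}

\section{A general family of vNM stable sets}
\label{sec:general}

The stability of $\mathcal{V}(K)$ uses only a few inequalities on the game, and it does not require $K$ to be finite. We now isolate these inequalities. We also allow further players outside $M \cup \{0\}$, who receive zero throughout $\mathcal{V}(K)$.

\begin{defn}
Let $0 \le \eta \le 1$. A normalized game $v$ on $N \supseteq M \cup \{0\}$ is {\bf $\eta$-regular} if
\begin{itemize}
\item[(R1)] $v(S) \ge 41$ for every team $S$;
\item[(R2)] $v(S) \le \eta$ for every weak coalition $S$;
\item[(R3)] $60 \le v(N) < 90$, and $v(\{0,i\}) \ge v(N)-44$ for every $i \in M$.
\end{itemize}
An {\bf $\eta$-scale} is a scale with no point in $(0,\eta) \cup (20-\eta,20)$.
\end{defn}

The worths of all other coalitions are unrestricted. The game $v^\star$ is $0$-regular, and every scale is a $0$-scale.

\begin{theorem}
\label{theo:general}
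If $v$ is $\eta$-regular and $K$ is an $\eta$-scale, then $\mathcal{V}(K)$ is a vNM stable set of $v$.
\end{theorem}

The proof is in Appendix \ref{app:thm}. Internal stability holds because players on both sides can gain at once only when the two imputations belong to the same gap. The main work is external stability. Take an imputation that $\mathcal{V}(K)$ does not dominate. We show that, at almost every point $s$ of the axis, at least three players have a position that they prefer to $s$. Integrating over $s$ shows that the players in $M$ receive at least $60$. Since player $0$ can defend his own payoff, they receive exactly $60$. Equality leaves very little freedom, and the remaining candidates are checked directly.

Our first consequence is that large finite stable sets survive perturbations of the game.

\begin{corollary}
\label{cor:open}
For every $n \ge 7$, there is an open set of $n$-person games, containing a constant-sum game, in which every game has all of the following:
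\begin{itemize}
\item[(a)] a vNM stable set with exactly $10m+1$ imputations, for each $m \ge 20$;
\item[(b)] a countably infinite vNM stable set;
\item[(c)] a vNM stable set that is the union of a Cantor set and a countable set.
\end{itemize}
\end{corollary}
\begin{proof}
Consider the games whose normalization satisfies (R1)--(R3) strictly with $\eta=1$. They form an open set. It contains the constant-sum game $S \mapsto v^\star(S \cap (M \cup \{0\}))$, obtained from $v^\star$ by adding $n-7$ null players.

For every closed $C \subseteq [10,11]$, the set $K=\{0,1,\ldots,20\} \cup C$ is a $1$-scale. So, Theorem \ref{theo:general} applies to it. For (a), let $C$ consist of $m-20$ points of $(10,11)$. For (b), let $C=\{10\} \cup \{10+1/k: k \ge 1\}$. For (c), let $C$ be a Cantor set, and note that $t \mapsto e^t$ is a homeomorphism onto its image and that $K$ has countably many gaps.
\end{proof}

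Taking $K=[0,20]$ in Theorem \ref{theo:general} shows that the segment $\{e^t: 0 \le t \le 20\}$ is a stable set of $v^\star$. The finite stable sets in the proof of Theorem \ref{theo:finite} converge to this segment as $m$ grows.

\begin{remark}
{\rm Player $0$ is needed only for superadditivity: two disjoint teams must each be able to claim more than half of $60$. Consider instead the six-person game on $M$ in which a coalition is worth $60$ if it contains a team and $0$ otherwise. The proof in Appendix \ref{app:thm} applies with player $0$ deleted and with Step 1 of Proposition \ref{prop:ext} omitted. Hence, this six-person simple game, which is not superadditive, also has finite stable sets of unbounded size. \hfill $\blacksquare$}
\end{remark}

\section{Conclusion}
\label{sec:conc}

Finite stable sets are attractive because they appear to describe a small number of alternative settlements. We have shown that, with seven or more players, neither the number of players nor the game itself limits that number, and that this is robust to small changes in the game. A finite stable set can imitate a continuous range of compromises as closely as we like.

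We do not determine the smallest number of players for which this happens. A finite stable set of a three-person constant-sum game has at most three imputations \citep{vnm}, and our results say nothing about constant-sum games with four, five or six players. They also leave open whether a game that has a finite stable set always has one of bounded size.

{\small
\begin{thebibliography}{99}

\bibitem[Bott(1953)]{bott}
Bott, R. (1953): ``Symmetric solutions to majority games,'' in {\sl Contributions to the Theory of Games II}, Princeton University Press, 319--323.

\bibitem[Gurk and Isbell(1959)]{gurkisbell}
Gurk, H. M. and J. R. Isbell (1959): ``Simple solutions,'' in {\sl Contributions to the Theory of Games IV}, Princeton University Press, 247--265.

\bibitem[Jordan(2006)]{jordan}
Jordan, J. S. (2006): ``Pillage and property,'' {\sl Journal of Economic Theory}, 131, 26--44.

\bibitem[Kerber and Rowat(2011)]{kerberrowat}
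Kerber, M. and C. Rowat (2011): ``A Ramsey bound on stable sets in Jordan pillage games,'' {\sl International Journal of Game Theory}, 40, 461--466.

\bibitem[Lucas and Michaelis(1982)]{lucasmichaelis}
Lucas, W. F. and K. Michaelis (1982): ``Finite solution theory for coalitional games,'' {\sl SIAM Journal on Algebraic and Discrete Methods}, 3, 551--565.

\bibitem[Lucas et~al.(1982)]{lmmr}
Lucas, W. F., K. Michaelis, S. Muto, and M. Rabie (1982): ``A new family of finite solutions,'' {\sl International Journal of Game Theory}, 11, 117--127.

\bibitem[Richardson(1956)]{richardson}
Richardson, M. (1956): ``On finite projective games,'' {\sl Proceedings of the American Mathematical Society}, 7, 458--465.

\bibitem[Saxton(2011)]{saxton}
Saxton, D. (2011): ``Strictly monotonic multidimensional sequences and stable sets in pillage games,'' {\sl Journal of Combinatorial Theory, Series A}, 118, 510--524.

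\bibitem[Shapley(1959)]{shapley}
Shapley, L. S. (1959): ``A solution containing an arbitrary closed component,'' in {\sl Contributions to the Theory of Games IV}, Princeton University Press, 87--93.

\bibitem[von Neumann and Morgenstern(1944)]{vnm}
von Neumann, J. and O. Morgenstern (1944): {\sl Theory of Games and Economic Behavior}, Princeton University Press.

\end{thebibliography}
}

\appendix

\section{Proof of Theorem \ref{theo:general}}
\label{app:thm}

Fix an $\eta$-regular game $v$ and an $\eta$-scale $K$. Since $v(N) \ge 60$, the elements of $\mathcal{V}(K)$ are imputations.

For $x \in \mathcal{V}(K)$, let $[\ell(x),u(x)]$ be the smallest interval containing the six positions at $x$. It is a single point of $K$ if $x=e^t$, and the closure of $G$ if $x=e^{G,H}$. In both cases, its endpoints lie in $K$, no point of $K$ lies strictly between them, and its length is at most $1$.

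It follows that $x_a+x_b=20+\pi_a(x)-\pi_b(x) \le 21$ for all $a \in A$ and $b \in B$. No player in $M$ receives more than $20$. So, every team receives at most $41$ at $x$, and (R1) gives the following.

\begin{obs}
\label{obs:team}
Let $z \in \mathcal{V}(K)$ and $y \in \mathcal{I}$. If all members of some team strictly prefer $z$ to $y$, then $z \rightarrow y$.
\end{obs}

The theorem follows from the next two propositions.

\begin{proposition}
\label{prop:int}
The set $\mathcal{V}(K)$ is internally stable.
\end{proposition}
\begin{proof}
Assume for contradiction that $z \xrightarrow{~S~} x$ with $x,z \in \mathcal{V}(K)$. Players outside $M$ receive the same payoff at $x$ and $z$. Hence, $S \subseteq M$.

By Observation \ref{obs:dom}, $|S| \ge 2$ and $z_i>0$ for all $i \in S$. Since $K$ is an $\eta$-scale, every positive payoff to a player in $M$ at $z$ is at least $\eta$. So, $z(S)>0$ and $z(S) \ge 2\eta$, which together give $z(S)>\eta$. By (R2), $S$ is not weak. Thus, $|S| \ge 3$, and $S$ contains some $a \in A$ and some $b \in B$.

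Both players gain. So, $\pi_a(x)<\pi_a(z)$ and $\pi_b(z)<\pi_b(x)$, and therefore
\begin{align}
\label{eq:overlap}
\ell(x)<u(z) \qquad \textrm{and} \qquad \ell(z)<u(x).
\end{align}
If $\ell(x)=u(x)$, then this point of $K$ lies strictly between $\ell(z)$ and $u(z)$, which is impossible. The case $\ell(z)=u(z)$ is symmetric. Hence, $x$ and $z$ are both attached to gaps. By (\ref{eq:overlap}), the two gaps overlap, and so they are the same gap $G$.

Write $z=e^{G,H}$ and $x=e^{G,H'}$. The players who strictly prefer $z$ to $x$ are exactly those in $H \setminus H'$. By Lemma \ref{lem:family}(a), there are at most two of them. This contradicts $|S| \ge 3$.
\end{proof}

\begin{proposition}
\label{prop:ext}
If $y \in \mathcal{I}$ is not dominated by any element of $\mathcal{V}(K)$, then $y \in \mathcal{V}(K)$.
\end{proposition}
\begin{proof}
Write $\pi_i$ for $\pi_i(y)$. The proof has four steps.

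\medskip

\noindent {\sc Step 1.} We show that $y_0 \ge v(N)-60$, and hence, $y(M) \le 60$.

Gaps have length at most $1$, so $K$ meets both $[15,16]$ and $[4,5]$. Thus, for each $i \in M$, there is $t \in K$ with $15 \le e^t_i \le 16$. For this $t$, (R3) gives
\begin{align*}
e^t_0+e^t_i \le v(N)-44 \le v(\{0,i\}).
\end{align*}
Suppose $y_0<v(N)-60$. Since $e^t$ does not dominate $y$ through $\{0,i\}$, we must have $y_i \ge 15$. This holds for all six players in $M$. So, $y(M) \ge 90>v(N)$, a contradiction.

\medskip

\noindent {\sc Step 2.} For $s \in (0,20)$, define
\begin{align*}
T(s):=\{a \in A: \pi_a>s\} \cup \{b \in B: \pi_b<s\}.
\end{align*}
Call $s$ {\sl ordinary} if it differs from all six positions. We show that $|T(s)| \ge 3$ for every ordinary $s$. There are two cases.

\smallskip

\noindent {\sc Case 1.} Suppose $s \in K$. Since $s$ is ordinary, every player in $M \setminus T(s)$ strictly prefers $e^s$ to $y$. If $|T(s)| \le 2$, there are at least four such players, and they include a team. By Observation \ref{obs:team}, $e^s \rightarrow y$, a contradiction.

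\smallskip

\noindent {\sc Case 2.} Suppose $s$ lies in a gap $G=(\alpha,\beta)$. Define
\begin{align*}
T_G:=\{a \in A: \pi_a \ge \beta\} \cup \{b \in B: \pi_b \le \alpha\}.
\end{align*}
If some $H \in \mathcal{H}$ is disjoint from $T_G$, then all members of $H$ strictly prefer $e^{G,H}$ to $y$. By Observation \ref{obs:team}, this is impossible. Hence,
\begin{align}
\label{eq:meets}
T_G~\textrm{meets every member of}~\mathcal{H}.
\end{align}
By Lemma \ref{lem:family}(b), $|T_G| \ge 3$. Since $T_G \subseteq T(s)$, we get $|T(s)| \ge 3$.

\medskip

\noindent {\sc Step 3.} We show that all six positions lie in $K$, and that the two sides occupy the same positions.

For each $i \in M$, the set $\{s \in (0,20): i \in T(s)\}$ is an interval of length $\min(y_i,20)$. By Steps 1 and 2,
\begin{align*}
60 \le \int_0^{20}|T(s)|\,ds=\sum_{i \in M}\min(y_i,20) \le y(M) \le 60.
\end{align*}
So, equality holds throughout. In particular, $y(M)=60$. By Step 1, $y_0=v(N)-60$ and all remaining players receive zero. Also, $y_i \le 20$ for all $i \in M$, and so all positions lie in $[0,20]$. Finally, $T$ is constant near every ordinary point, and therefore
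\begin{align}
\label{eq:three}
|T(s)|=3 \qquad \textrm{for every ordinary}~s.
\end{align}

Suppose some $\pi_i$ lies in a gap $G$. Then, $i \notin T_G$. Choose an ordinary $s \in G$ with $s<\pi_i$ if $i \in A$, and $s>\pi_i$ if $i \in B$. We have $T_G \cup \{i\} \subseteq T(s)$, and so $|T(s)| \ge 4$. This contradicts (\ref{eq:three}). Hence, all positions lie in $K$.

For an ordinary $s$, equation (\ref{eq:three}) can be written as
\begin{align*}
|\{a \in A: \pi_a>s\}|=|\{b \in B: \pi_b>s\}|.
\end{align*}
This holds for all but finitely many $s \in (0,20)$. So, the three positions in $A$, counted with multiplicity, are the same as the three positions in $B$. Denote them by $p_1 \le p_2 \le p_3$.

\medskip

\noindent {\sc Step 4.} We identify $y$. If $p_1=p_3$, then $y=e^{p_1}$ and we are done. So, assume $p_1<p_3$.

Suppose there is $t \in K$ with $p_1<t<p_3$ and $t \ne p_2$. Let $r \in \{1,2\}$ be the number of indices $j$ with $p_j<t$. Then, $r$ players in $A$ and $3-r$ players in $B$ strictly prefer $e^t$ to $y$. They form a team, and so $e^t \rightarrow y$, a contradiction. Hence,
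\begin{align}
\label{eq:between}
K \cap (p_1,p_3) \subseteq \{p_2\}.
\end{align}

Next, suppose $p_1<p_2<p_3$. By (\ref{eq:between}), $G=(p_2,p_3)$ is a gap. Let $a,a' \in A$ be the players at positions $p_1$ and $p_2$, and let $b \in B$ be the player at position $p_3$. By Lemma \ref{lem:family}(c), some $H \in \mathcal{H}$ contains $a'$ and $b$. The imputation $e^{G,H}$ puts $a$ at a position of at least $p_2$, puts $a'$ at $p_3$, and puts $b$ at $p_2$. So, all members of the team $\{a,a',b\}$ strictly prefer it to $y$, again a contradiction.

Thus, $p_2 \in \{p_1,p_3\}$. By (\ref{eq:between}), $G=(p_1,p_3)$ is a gap, and every player in $M$ is at one of its endpoints. The set $T_G$ consists of the players who are at the endpoint that they prefer. It equals $T(s)$ for every $s \in G$, and so it has three members by (\ref{eq:three}). It contains some but not all of $A$, because $A$ occupies both endpoints. By (\ref{eq:meets}) and Lemma \ref{lem:family}(b), $T_G \in \mathcal{H}$. We conclude that $y=e^{G,T_G} \in \mathcal{V}(K)$.
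\end{proof}

\section{Omitted Proofs of Lemmas}
\label{app:lem}

\noindent {\bf Proof of Lemma \ref{lem:cs}.} By definition, $v^\star(S)+v^\star(N \setminus S)=84=v^\star(N)$ for every $S \subseteq N$. It remains to check superadditivity.

Let $S,T \subseteq M$ be disjoint. If both contain teams, then each is a team and $S \cup T=M$. In that case, $v^\star(S)+v^\star(T)=84=v^\star(S \cup T)$. Otherwise, one of them has worth zero, and the inequality holds because $v^\star$ is monotone on subsets of $M$.

Now, apply this to the disjoint sets $T$ and $M \setminus (S \cup T)$, whose union is $M \setminus S$. We get
\begin{align*}
v^\star(S \cup \{0\})+v^\star(T) &= 84-v^\star(M \setminus S)+v^\star(T) \\
&\le 84-v^\star\big(M \setminus (S \cup T)\big) = v^\star(S \cup T \cup \{0\}).
\end{align*}
This covers the case where one of the two coalitions contains player $0$. \hfill $\blacksquare$

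\medskip

\noindent {\bf Proof of Lemma \ref{lem:family}.} Let $\{i,j,k\}=\{1,2,3\}$. The complement in $M$ of $\{a_j,a_k,b_i\}$ is $\{a_i,b_j,b_k\}$. The complement of $\{a_i,b_i,b_j\}$ is $\{a_j,a_k,b_k\}$. Neither complement belongs to $\mathcal{H}$. There are nine complementary pairs of teams, and $|\mathcal{H}|=9$. Hence, $\mathcal{H}$ contains exactly one team from each complementary pair.

\smallskip

\noindent (a) Two disjoint teams are complementary, so they cannot both belong to $\mathcal{H}$.

\smallskip

\noindent (b) A team outside $\mathcal{H}$ is disjoint from its complement, which belongs to $\mathcal{H}$. So, a set $T$ that meets every member of $\mathcal{H}$ is not contained in any team outside $\mathcal{H}$. This proves the claim for $|T|=3$.

It remains to note that every pair of players in $M$ lies in a team outside $\mathcal{H}$. The pairs $\{b_j,b_k\}$ and $\{a_i,b_j\}$ lie in $\{a_i,b_j,b_k\}$. The pairs $\{a_j,a_k\}$ and $\{a_k,b_k\}$ lie in $\{a_j,a_k,b_k\}$. Hence, $|T| \ge 3$.

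\smallskip

\noindent (c) The team $\{a_i,b_i,b_j\} \in \mathcal{H}$ contains both $\{a_i,b_i\}$ and $\{a_i,b_j\}$, and every pair with one player on each side has one of these two forms. \hfill $\blacksquare$

\end{document}
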